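# The Thermal Area Law for Power-Law Interactions: Optimal Threshold and Scaling Regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Gibbs state of a short-range lattice system, the mutual information between a region and its complement is at most proportional to their common boundary. For two-body interactions decaying as $r^{-\alpha}$ in $d$ dimensions, this area law was known at all temperatures only for $\alpha>d+1$. Smaller exponents required high temperature or an assumption on the decay of correlations. We prove the area law for every quantum Hamiltonian, region and temperature when $\alpha>\max\{d,(d+3)/2\}$. We also show that it fails at low temperature, already for classical Ising systems, when $\alpha\le(d+3)/2$. The optimal thresholds in one, two and three dimensions are therefore $2$, $5/2$ and $3$.

We further determine, up to constant factors, the largest mutual information across a bisection, for quantum systems with $\alpha>d$ and for classical systems with any $\alpha\geq 0$. Four regimes appear. In one of them neither a ferromagnet nor a spin glass of single spins explains the answer. It is attained by a hybrid of the two, built from ordered blocks of intermediate size.

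## I. Introduction

The inequality

$$I(A:B)\le 2\beta\sum_{i\in A,\;j\in B}\|h_{ij}\| \tag{1}$$

of Wolf, Verstraete, Hastings and Cirac [1] limits the mutual information between complementary parts $A$ and $B$ of a spin system at inverse temperature $\beta$. It holds in every phase, and for short-range couplings $h_{ij}$ it gives the thermal area law. When $\|h_{ij}\|\le r_{ij}^{-\alpha}$ and $A$ is half of a cube of side $L$, its right side has two regimes. For $\alpha>d+1$, nearby pairs dominate and the bound is of order $L^{d-1}$. For $\alpha<d+1$, distant pairs dominate and it is of order $L^{2d-\alpha}$.

Does the area law really end at $\alpha=d+1$? Kim, Kuwahara and Saito [2] asked for the optimal exponent above which it holds universally. There are two difficulties. At low temperature, correlations need not decay. Moreover, couplings cross the cut at every length scale, and weak couplings can act coherently on a large ordered domain.

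The approach of [2] is to control the correlations first. Assuming power-law clustering, that work obtains the area law for $\alpha>(d+1)/2$, and it proves the assumption for $\alpha>d$ above a threshold temperature. Recent accounts, such as [3], still quote this conditional statement. It leaves out ordered phases and critical points. To our knowledge, $d+1$ has remained the best unconditional threshold at arbitrary temperature.

We remove the assumption with an idea from wireless networks. Özgür, Johari, Tse and Lévêque [4] bound the information crossing a cut by splitting the receivers into two sets. One set is charged for its degrees of freedom, and the other for the power it receives. They meet this bound with cooperating clusters of intermediate size, chosen so that the signal-to-noise ratio between clusters is of order one. We show that both steps have counterparts in thermal equilibrium.

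Let $I_L(\alpha,\beta)$ be the supremum of $I(A:B)$ over Hamiltonians with $\|h_{ij}\|\le r_{ij}^{-\alpha}$, where $A$ and $B$ are the two halves of a cube of side $L$. Our main result is the following.

**Theorem 1.** *Either let $\alpha>d$, or let $\alpha\ge0$ and restrict the supremum to classical Hamiltonians. There is $\beta_0=\beta_0(\alpha,d)$ such that, for each fixed $\beta\ge\beta_0$,*

$$I_L(\alpha,\beta)\asymp\begin{cases}L^{d-1}&\alpha>(d+3)/2\\ L^{d-1}\log L&\alpha=(d+3)/2\\ L^{2(2d-\alpha)/3}&d/2<\alpha<(d+3)/2\\ L^d&\alpha\le d/2.\end{cases}\tag{2}$$

*The upper bounds hold for every $\beta>0$. The lower bounds are attained by Ising Hamiltonians.*

The area law needs no regularity of the region. Write $|\partial A|$ for the number of nearest-neighbor edges between $A$ and its complement $B$.

**Theorem 2.** *If $\alpha>\max\{d,(d+3)/2\}$, then for every quantum Hamiltonian with $\|h_{ij}\|\le r_{ij}^{-\alpha}$, every region $A$ and every $\beta>0$,*

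$$I(A:B)\le K(1+\beta)\,|\partial A|,$$

*where $K$ depends only on $\alpha$, $d$ and the local dimension.*

For $d\le3$, the area law thus holds universally if and only if $\alpha>(d+3)/2$. In the plane this includes dipolar interactions, $\alpha=3$, for which (1) gives $L\log L$. For $d\ge3$ it holds throughout the thermodynamically stable range $\alpha>d$.

To interpret (2), take two cubes of side $R$ that face each other across the cut. Their total coupling is $w\approx R^{2d-\alpha}$, and (1) charges $\beta w$ for them. We instead reveal $k$ randomly chosen spins, which costs $k$ degrees of freedom. The coupling then acts only on the fluctuations that the sample fails to predict, which costs $\beta w/\sqrt k$. The best split costs $(\beta w)^{2/3}$. There are $(L/R)^{d-1}$ such pairs of cubes, so at fixed $\beta$,

$$I_L\asymp\sum_{R=1,2,4,\dots,L/2}\left(\frac LR\right)^{d-1}\min\left\{R^d,\;R^{2(2d-\alpha)/3}\right\}. \tag{3}$$

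In the first regime of (2), the smallest scale dominates this sum. In the second, all scales contribute equally. In the fourth, a constant fraction of the maximal entropy can be shared across the cut. In the third, the largest scale dominates, and the mutual information is limited by degrees of freedom and by coupling strength at once, as in the mixed regime of [4].

Several ingredients come from elsewhere. The comparison of free energies is that of [1]. Conditioning on a few random variables to suppress correlations is known as pinning or correlation rounding [5], [6]. Brandão and Harrow [7] gave a quantum version, which Bergamaschi [8] applied to free energies. For classical systems, Jain, Koehler and Risteski [9] obtained a $2/3$ power in the error of the mean-field approximation and used spin glasses to show its optimality. Our single-site estimator is the one used in classical shadows [10]. What is new here is the resulting bound on mutual information, its use at all scales simultaneously, and a matching construction that respects the power law at fixed temperature.

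Section II gives the model. Section III proves Theorem 2 and the upper bounds in Theorem 1. Section IV constructs Hamiltonians that meet these bounds, and Section V concludes. The Appendix proves a percolation lemma used in the construction.

## II. Model

The sites form the cube $\Lambda=\{1,\dots,L\}^d$, where $L\ge4$ is a power of two. The distance $r_{ij}$ is measured in the maximum norm. Each site has a Hilbert space of fixed dimension $q\ge2$. The Hamiltonian is

$$H=\sum_i h_i+\sum_{i<j}h_{ij},\qquad \|h_{ij}\|\le r_{ij}^{-\alpha},$$

where $h_{ij}$ acts on sites $i$ and $j$. The on-site terms $h_i$ are unrestricted, and translation invariance is not assumed. We call $H$ *classical* if all its terms are diagonal in one product basis.

The Gibbs state is $\rho=e^{-\beta H}/\operatorname{Tr}e^{-\beta H}$. For $B=\Lambda\setminus A$,

$$I(A:B)=S(\rho_A)+S(\rho_B)-S(\rho),$$

with von Neumann entropies in nats. The *bisection* is the choice $A=\{i:i_1\le L/2\}$.

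We write $K$ for constants that depend only on $\alpha,d,q$ and may change from line to line. The constants implicit in $\asymp$ may also depend on $\beta$. A scale $R$ is always a power of two.

## III. Cutset Upper Bound

The Gibbs state minimizes the free energy, so every state $\sigma$ satisfies

$$S(\sigma)-S(\rho)\le\beta\operatorname{Tr}H(\sigma-\rho). \tag{4}$$

The choice $\sigma=\rho_A\otimes\rho_B$ gives (1). This choice is wasteful when a few collective variables carry most of the interaction energy, because it destroys their correlation although they hold little entropy. We therefore keep these variables correlated through a small sample of sites, and decouple only the rest.

The following lemma involves no geometry. Put $v=\max_i\sum_j\|h_{ij}\|$. Let $\kappa=1+\beta v$ in general, and $\kappa=1$ if $H$ is classical.

**Lemma 1.** *Partition the pairs in $A\times B$ into groups $g$. Suppose that group $g$ lies in $A_g\times B_g$, where $A_g\subseteq A$ and $B_g\subseteq B$ are nonempty, and that its couplings satisfy $\|h_{ij}\|\le J_g$ with $J_g>0$. Put $w_g=|A_g||B_g|J_g$. Then*

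$$I(A:B)\le K\kappa^{1/3}\sum_g(\beta w_g)^{2/3},\tag{5}$$

*where $K$ depends only on $q$.*

*Proof.* Fix numbers $k_g>0$, to be chosen later. Put each $i\in A$ into a random set $M$, independently, with probability

$$\varepsilon_i=\min\Big\{1,\sum_{g:\,i\in A_g}\frac{k_g}{|A_g|}\Big\}.$$

Then

$$\mathbb E|M|\le\sum_gk_g,\qquad \frac{1-\varepsilon_i}{\varepsilon_i}\le\frac{|A_g|}{k_g}\quad\text{for }i\in A_g. \tag{6}$$

Let $T=A\setminus M$.

*The trial state.* Fix a single-site measurement $\{E_o\}$ with finitely many outcomes whose elements span the Hermitian matrices. Every Hermitian single-site operator $a$ can then be written as

$$a=\sum_o\hat a(o)E_o,\qquad \hat a(o)\in\mathbb R,\quad|\hat a(o)|\le K\|a\|. \tag{7}$$

Apply this measurement to each site of $M$. Let $p_o$ be the probability of the outcome string $o=(o_i)_{i\in M}$, and let $\rho^o$ be the conditional state of $T\cup B$. Define

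$$\sigma=\Big(\sum_op_o\,\rho^o_T\otimes\rho^o_B\Big)\otimes\bigotimes_{i\in M}\rho_i .$$

*The part charged for degrees of freedom.* For $X=T$ or $X=B$, the quantity $S(\rho_X)-\sum_op_oS(\rho_X^o)$ is the mutual information between $X$ and the outcome. By data processing it is at most $I(M:X)\le2|M|\ln q$. Also $S(\rho_A)\le S(\rho_T)+|M|\ln q$. Concavity of the entropy now gives

$$S(\sigma)\ge\sum_op_o\big[S(\rho_T^o)+S(\rho_B^o)\big]\ge S(\rho_A)+S(\rho_B)-5|M|\ln q. \tag{8}$$

The states $\sigma$ and $\rho$ have the same marginals on $T$, on $B$ and on each single site. On-site terms and couplings inside $T$ or inside $B$ therefore contribute nothing to the right side of (4). Couplings that touch $M$ contribute at most $2\beta v|M|$. Hence

$$I(A:B)\le(5\ln q+2\beta v)|M|+\beta|\Delta|,\qquad \Delta=\sum_{i\in T,\,j\in B}\operatorname{Tr}h_{ij}(\sigma-\rho). \tag{9}$$

*The part charged for coupling strength.* Let $b^1,\dots,b^{q^2}$ be a Hermitian basis of single-site operators, orthonormal in the Hilbert–Schmidt inner product. Expand

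$$h_{ij}=\sum_\mu a_{ij}^\mu\otimes b_j^\mu,$$

where $a_{ij}^\mu$ is Hermitian and acts on site $i$. We have $\|b^\mu_j\|\le1$ and $\|a^\mu_{ij}\|\le\sqrt q\,\|h_{ij}\|$.

Fix a group $g$, a site $j\in B_g$ and an index $\mu$. Let $G\subseteq A_g$ be the set of $i$ for which $(i,j)$ belongs to $g$, and abbreviate $a_i=a_{ij}^\mu$. The field exerted on $j$ by the unmeasured sites of $G$, and our estimate of it from the sample, are

$$F=\sum_{i\in G\cap T}a_i,\qquad f(o)=\sum_{i\in G\cap M}\frac{1-\varepsilon_i}{\varepsilon_i}\,\hat a_i(o_i).$$

Write $\langle\cdot\rangle_o$ for expectation in $\rho^o$. The contribution of $(g,j,\mu)$ to $\Delta$ is

$$-\sum_op_o\big(\langle Fb_j^\mu\rangle_o-\langle F\rangle_o\langle b_j^\mu\rangle_o\big).$$

Subtracting the number $f(o)$ from $F$ does not change this covariance. By the Cauchy–Schwarz inequality, the contribution is therefore at most $\sqrt V$ in absolute value, where

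$$V=\sum_op_o\big\langle(F-f(o))^2\big\rangle_o .$$

Put $\eta_i=1$ for $i\in T$ and $\eta_i=-(1-\varepsilon_i)/\varepsilon_i$ for $i\in M$. These variables are independent, with mean zero and variance $(1-\varepsilon_i)/\varepsilon_i$.

Expand the square in $V$. By (7), the term with indices $i\ne i'$ equals $\eta_i\eta_{i'}\operatorname{Tr}(\rho\,a_ia_{i'})$, whichever of the two sites are measured. The trace does not depend on $M$, so this term has mean zero, however strongly the two sites are correlated. Each diagonal term is at most $K\eta_i^2J_g^2$. By (6),

$$\mathbb EV\le KJ_g^2\sum_{i\in G}\frac{1-\varepsilon_i}{\varepsilon_i}\le K\frac{J_g^2|A_g|^2}{k_g}.$$

Using $\mathbb E\sqrt V\le\sqrt{\mathbb EV}$ and summing over $\mu$, $j$ and $g$, we obtain $\mathbb E|\Delta|\le K\sum_gw_g/\sqrt{k_g}$. Averaging (9) over $M$ gives

$$I(A:B)\le K\sum_g\Big(\kappa k_g+\frac{\beta w_g}{\sqrt{k_g}}\Big). \tag{10}$$

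The choice $k_g=(\beta w_g/\kappa)^{2/3}$ balances the two terms and proves (5) with $\kappa=1+\beta v$.

*Classical Hamiltonians.* Measure in the product basis, and expand $h_{ij}$ in the basis projectors of site $j$. The operators $a_{ij}^\mu$ are then diagonal, so (7) holds for them. Use the trial state

$$\sigma=\sum_op_o\,|o\rangle\langle o|\otimes\rho_T^o\otimes\rho_B^o .$$

It agrees with $\rho$ on $M\cup T$ and on $M\cup B$, so the term $2\beta v|M|$ is absent from (9). All other steps are unchanged, and (10) holds with $\kappa=1$. $\square$

We now choose the groups. For $R=1,2,\dots,L/2$, divide each coordinate axis into intervals of length $R$. A *cube of scale $R$* is a product of $d$ sets, each the union of two adjacent intervals. It has side $2R$. Two sites at distance at most $R$ lie in a common cube of scale $R$, and the only cube of scale $L/2$ is $\Lambda$.

Assign each pair $(i,j)\in A\times B$ to the smallest scale $R\ge r_{ij}$, or to the scale $L/2$ if $r_{ij}>L/2$. In both cases $r_{ij}>R/2$. Then assign the pair to one cube $Q$ of that scale containing both sites. Lemma 1 applies with

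$$w_Q=|A\cap Q|\,|B\cap Q|\,(2/R)^\alpha. \tag{11}$$

If $\alpha>d$, then $v\le K$, and so $\kappa^{1/3}\beta^{2/3}\le K(1+\beta)$. The same inequality holds for classical Hamiltonians at every $\alpha$.

*Proof of the upper bounds in Theorem 1.* At most $(L/R)^{d-1}$ cubes of scale $R$ meet both sides of the bisection, and each has $w_Q\le KR^{2d-\alpha}$. Therefore

$$I(A:B)\le K(1+\beta)\,L^{d-1}\sum_RR^{\,1-(2\alpha-d)/3}. \tag{12}$$

This gives the first three lines of (2). The fourth follows from $I(A:B)\le L^d\ln q$. $\square$

*Proof of Theorem 2.* We use the edge-isoperimetric inequality of Bollobás and Leader [11] in the following form: a nonempty set of $a$ sites, occupying at most half of a cube in $\mathbb Z^d$, is joined to the rest of that cube by at least $a^{(d-1)/d}$ edges.

Let $Q$ be a cube of scale $R$ that meets both $A$ and $B$. Put $a=\min\{|A\cap Q|,|B\cap Q|\}$, and let $e_Q$ count the edges of $\partial A$ inside $Q$. Since $1\le a\le(2R)^d$,

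$$a^{2/3}\le e_Q\,a^{(3-d)/(3d)}\le e_Q\,(2R)^{\max\{3-d,0\}/3}.$$

By (11), $w_Q\le KaR^{d-\alpha}$. Hence

$$w_Q^{2/3}\le Ke_QR^{-\zeta},\qquad \zeta=\frac{2(\alpha-d)-\max\{3-d,0\}}3 .$$

The hypothesis on $\alpha$ says exactly that $\zeta>0$. An edge lies in at most $2^d$ cubes of each scale, so

$$\sum_Qw_Q^{2/3}\le K|\partial A|\sum_RR^{-\zeta}\le K|\partial A|.$$

Lemma 1 completes the proof. $\square$

## IV. Order Optimal Hamiltonians

The balance in (10) suggests what an extremal system should look like. Two facing cubes of side $R$ should each contain about $R^{2(2d-\alpha)/3}$ collective variables, and each variable should share a constant amount of information with the other cube.

It suffices to use Ising spins $s_i=\pm1$. For $q>2$, give the remaining levels an on-site energy tending to infinity and use continuity of the entropy.

### A. Known Constructions in the Literature

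Two standard models lie at opposite extremes. We recall them only as motivation.

In a mean-field *ferromagnet*, the two cubes interact through the product of their magnetizations. All couplings add coherently, but they act on one variable with $R^d+1$ possible values. The mutual information is therefore $O(\log R)$, however strong the interaction.

In a *spin glass*, otherwise free spins are coupled across the cut with varying signs. Now there are $R^d$ variables, but each feels a field of variance only $R^{d-2\alpha}$. For $\alpha>d/2$, second-order perturbation theory predicts a mutual information of order $R^{2d-2\alpha}$. This exceeds $R^{d-1}$ only below the threshold $(d+1)/2$ found in [2].

The first model has too few degrees of freedom, and in the second the signal per degree of freedom is too weak.

### B. A Hybrid Construction: Order Locally, Frustrate Globally

Divide each cube into $k=R^d/m$ blocks of $m$ spins. Make each block a ferromagnet, and couple the blocks across the cut through a Hadamard matrix. An ordered block acts as one large spin. The field it receives has variance of order

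$$k\,(m^2R^{-\alpha})^2=m^3R^{d-2\alpha}.$$

As in [4], we choose the cluster size so that this signal-to-noise ratio is of order one. This gives $m\approx R^{(2\alpha-d)/3}$.

Two lemmas make the argument rigorous. The first says that the permitted couplings order a block of any size at one fixed temperature.

**Lemma 2.** *Let $0\le\alpha<2d$, or let $(d,\alpha)=(1,2)$. There is $\beta_1(\alpha,d)$ such that the following holds for all $\beta\ge\beta_1$. On any cube of $m$ sites whose side is a power of two, the Gibbs measure of $-\sum_{i<j}r_{ij}^{-\alpha}s_is_j$ with free boundary conditions satisfies*

$$\mathbb E\Big(\frac1m\sum_is_i\Big)^2\ge0.99 .$$

The second says that weakly coupled blocks share a constant amount of information each.

**Lemma 3.** *Let $\nu$ be a symmetric, finitely supported distribution on $[-1,1]$ with second moment at least $0.99$. Let $U$ be a $k\times k$ orthogonal matrix and let $0<\theta\le1/10$. Under the distribution*

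$$P(x,y)\propto\nu^{\otimes k}(x)\,\nu^{\otimes k}(y)\,e^{\theta x^{\mathsf T}Uy},$$

*we have $I(x:y)\ge\theta^2k/20$.*

*Proof of the lower bounds in Theorem 1.* First suppose $\alpha\le(d+3)/2$. Lemma 2 applies, since $(d+3)/2<2d$ for $d\ge2$ and $(d+3)/2=2$ for $d=1$. Put

$$\gamma=\max\{0,(2\alpha-d)/3\}\le1 .$$

For each $R=1,2,\dots,L/4$, take the slab of sites of $A$ whose distance to $B$ lies in $(R,2R]$. These slabs are disjoint. Tile the slab by $(L/R)^{d-1}$ cubes of side $R$, and pair each cube with its mirror image in $B$. Any two sites in such a pair of cubes are at distance less than $4R$.

Let $\ell$ be the largest power of two with $\ell^d\le R^\gamma$, and put $m=\ell^d$. Divide both cubes into $k=R^d/m$ blocks of side $\ell$. Since $k$ is a power of two, there is a $k\times k$ Hadamard matrix $W$.

Inside each block, use the ferromagnet of Lemma 2. Couple a spin $i$ in block $a$ of the first cube to a spin $j$ in block $b$ of the second by

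$$h_{ij}=-JW_{ab}\,s_is_j,\qquad J=\frac{\theta}{\beta m^2\sqrt k},\qquad\theta=\frac1{10}.$$

All other terms of $H$ are zero. Since $m\ge2^{-d}R^\gamma$,

$$m^2\sqrt k=m^{3/2}R^{d/2}\ge2^{-3d/2}R^{\alpha}.$$

Thus $J\le(4R)^{-\alpha}$ whenever $\beta\ge\beta_0:=\max\{\beta_1,\,2^{3d/2}4^\alpha\}$, and $H$ obeys the power law.

Let $x_a$ and $y_b$ be the average spins of the blocks in the two cubes. The couplings across the cut multiply the Gibbs weight by $e^{\theta x^{\mathsf T}Uy}$, where $U=W/\sqrt k$ is orthogonal. Hence $(x,y)$ has the distribution in Lemma 3, with $\nu$ the law of the average spin of an isolated block. This law is symmetric, and Lemma 2 bounds its second moment.

By data processing, the two cubes have mutual information at least $k/2000\ge R^{d-\gamma}/2000$. Different pairs of cubes are independent, so their mutual informations add:

$$I(A:B)\ge\frac{L^{d-1}}{2000}\sum_{R\le L/4}R^{1-\gamma}. \tag{13}$$

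This gives the last three lines of (2).

If $\alpha>(d+3)/2$, keep only the slab $R=1$ and take $\beta_0=2^{3d/2}4^\alpha$. The blocks are then single spins, so Lemma 2 is not needed, and $I(A:B)\ge L^{d-1}/2000$. $\square$

*Proof of Lemma 3.* Let $P_0=\nu^{\otimes k}\otimes\nu^{\otimes k}$, and let $\omega\in[0.99,1]$ be the second moment of $\nu$. By symmetry,

$$1+\omega t^2/2\le\mathbb E_\nu e^{tx}\le\cosh t\le e^{t^2/2}. \tag{14}$$

Define $\psi(t)=\ln\mathbb E_{P_0}e^{tx^{\mathsf T}Uy}$ and $z=U^{\mathsf T}x$. Since $\|z\|^2=\|x\|^2\le k$, averaging over $y$ gives, for every $x$,

$$\mathbb E_{y\sim\nu^{\otimes k}}\,e^{tx^{\mathsf T}Uy}\le e^{t^2k/2}. \tag{15}$$

In particular, $\psi(t)\le t^2k/2$.

Under $P_0$ we have $\mathbb Ez_b^2=\omega$ and $\mathbb Ez_b^4\le3$. Apply Jensen's inequality in $x$, then (14), and then $\ln(1+u)\ge u-u^2/2$. This yields

$$\psi(\theta)\ge\sum_b\mathbb E\ln\big(1+\omega\theta^2z_b^2/2\big)\ge k\Big(\frac{\omega^2\theta^2}2-\frac{3\theta^4}8\Big)\ge0.48\,\theta^2k. \tag{16}$$

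By (15) and (16), the marginal $P_x$ has density at most $e^{0.02\theta^2k}$ with respect to $\nu^{\otimes k}$. Its relative entropy therefore satisfies $D(P_x\|\nu^{\otimes k})\le0.02\,\theta^2k$. The same holds for $P_y$.

The joint distribution is further from $P_0$. Since $\psi$ is convex and $\psi(0)=0$,

$$\mathbb E_P\,x^{\mathsf T}Uy=\psi'(\theta)\ge\psi(\theta)/\theta\ge0.48\,\theta k .$$

The variational formula for relative entropy, applied to the function $t\,x^{\mathsf T}Uy$ with $t=0.48\,\theta$, gives

$$D(P\|P_0)\ge t\psi'(\theta)-\psi(t)\ge0.115\,\theta^2k .$$

Finally,

$$I(x:y)=D(P\|P_0)-D(P_x\|\nu^{\otimes k})-D(P_y\|\nu^{\otimes k})\ge0.075\,\theta^2k. \qquad\square$$

## V. Conclusion

Suppose that all we know about a two-body spin system is the decay exponent of its couplings. In up to three dimensions, this guarantees the thermal area law at every temperature exactly when $\alpha>(d+3)/2$. The threshold $d+1$ treats every coupling as fully effective, while $(d+1)/2$ applies when correlations cluster. The universal threshold is set by systems that order up to an intermediate scale and are frustrated beyond it.

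Some cases are not settled here. For quantum systems with $\alpha\le d$, the lower bound (13) remains valid, but the upper bound (12) acquires a factor $(\log L)^{1/3}$ at $\alpha=d$ and $L^{(d-\alpha)/3}$ below it. For $d\ge4$, the quantum threshold for the bisection is therefore located only between $(d+3)/2$ and $d$, a range in which the energy need not be extensive. We have not treated long-range terms on three or more sites. Our extremal Hamiltonians are not translation invariant, and that symmetry might lower the threshold.

## Appendix: Long-Range Order in a Block

Low-temperature order in long-range chains goes back to Dyson [12] and to Fröhlich and Spencer [13]. We need it uniformly over finite blocks with free boundaries, and we derive it from percolation.

*Proof of Lemma 2.* We use two standard facts [14, Chapters 1 and 3].

- For a ferromagnet with couplings $J_{ij}$, the correlation $\mathbb Es_is_j$ is the probability that $i$ and $j$ are connected in the random-cluster model with cluster weight $2$ and edge parameters $p_{ij}=1-e^{-2\beta J_{ij}}$.
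- This model stochastically dominates independent percolation with edge probabilities $p_{ij}/(2-p_{ij})=\tanh(\beta J_{ij})$.

Since $\tanh t\ge1-e^{-t}$, we may open each edge independently with probability $1-\exp(-\beta r_{ij}^{-\alpha})$. Let $\xi$ be the fraction of the block in its largest open cluster. Then

$$\mathbb E\Big(\frac1m\sum_is_i\Big)^2\ge\mathbb E\xi^2\ge(\mathbb E\xi)^2,$$

so it suffices to prove $\mathbb E\xi\ge0.995$.

*The case $\alpha<2d$.* Let $u_n$ be the value of $\mathbb E\xi$ for side $2^n$, so that $u_0=1$. Divide a cube of side $2^{n+1}$ into $2^d$ subcubes, and reveal the edges inside each. Let $\xi_c$ be the largest-cluster fraction in subcube $c$, and choose a subcube $c^*$ that maximizes it.

For $c\ne c^*$, the probability that no edge joins the largest clusters of $c$ and $c^*$ is at most

$$e^{-\lambda_n\xi_c\xi_{c^*}}\le e^{-\lambda_n\xi_c^2},\qquad\lambda_n=\beta\,2^{-\alpha}\,2^{n(2d-\alpha)}.$$

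Since $te^{-\lambda t^2}\le\lambda^{-1/2}$, we obtain $u_{n+1}\ge u_n-\lambda_n^{-1/2}$. These losses sum to at most $K\beta^{-1/2}$, which is below $0.005$ for large $\beta$.

*The case $(d,\alpha)=(1,2)$.* Here we follow the renormalization of Duminil-Copin, Garban and Tassion [15]. Call an interval *$\tau$-good* if its internal edges form a cluster containing at least a fraction $\tau$ of its sites, and *bad* otherwise. Let $p(\ell,\tau)$ be the probability that an interval of length $\ell$ is bad. We claim that for $\beta\ge96$, $\tau>3/4$, even $\ell$ and integer $C\ge2$,

$$p\big(C\ell,\;\tau-2/\sqrt C\big)\le2C^2p^2+2pC^{-2},\qquad p=p(\ell,\tau). \tag{17}$$

Cover an interval of length $C\ell$ by $2C-1$ windows of length $\ell$, each shifted by $\ell/2$ from the previous one. The $C$ odd-numbered windows partition the interval, and we call them tiles. Reveal the edges inside all windows. Because $\tau>3/4$, the large clusters of consecutive good windows intersect. If all windows are good, the long interval is therefore $\tau$-good.

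The probability that two disjoint windows are bad is at most $2C^2p^2$. Outside this event, the bad windows are confined to two consecutive positions, and the probability that there is any bad window is at most $2Cp$. In that case, discard the one tile among these two positions. The large clusters of the tiles to its left are connected to each other, and so are those to its right.

If one side has fewer than $\sqrt C$ tiles, the other side already gives a cluster of fraction at least $\tau-2/\sqrt C$. Otherwise, consider the $a$-th tile on the left and the $b$-th on the right, for $1\le a,b\le\sqrt C$. Their sites are at distances between $\ell$ and $(a+b+1)\ell$, so the edges between them have not been revealed. The conditional probability that none of these edges joins the two sides is at most

$$\exp\Big(-\frac{9\beta}{16}\sum_{a,b\le\sqrt C}\frac1{(a+b+1)^2}\Big)\le C^{-\beta/32}\le C^{-3}.$$

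Here we used that the sum is at least $\frac19\ln(\lfloor\sqrt C\rfloor+1)\ge\frac1{18}\ln C$. If the two sides are joined, the cluster again has fraction at least $\tau-2/\sqrt C$. This proves (17).

Fix a large power of two $C_0$, and set

$$C_n=2^nC_0,\qquad\ell_0=2,\quad\ell_{n+1}=C_n\ell_n,\qquad\tau_0=1,\quad\tau_{n+1}=\tau_n-2/\sqrt{C_n}.$$

Then $\tau_n\ge1-7/\sqrt{C_0}>3/4$ for all $n$. For large $\beta$ we have $p(\ell_0,\tau_0)=e^{-\beta}\le C_0^{-4}$. Since $4C_n^{-6}\le C_{n+1}^{-4}$, induction with (17) gives $p(\ell_n,\tau_n)\le C_n^{-4}$.

Any power of two $\ell\ge\ell_1$ can be written as $C\ell_n$ with $C_n\le C<2C_n^2$. One more application of (17) shows that

$$\mathbb E\xi\ge\big(1-7/\sqrt{C_0}\big)\big(1-10C_0^{-4}\big).$$

If $\ell<\ell_1$, all nearest-neighbor edges are open with probability at least $1-2C_0e^{-\beta}$. Choosing first $C_0$ and then $\beta$ large gives $\mathbb E\xi\ge0.995$ in both cases. $\square$
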